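\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[The exact threshold for critical Adams inequalities]{The Exact Threshold for the Existence of Extremals of Critical Adams Inequalities in $\R^4$ and $\R^{2m}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Lu and Zhu proved that
\[
S(\alpha)=\sup_{\|\Delta u\|_2^2+\|u\|_2^2=1}\int_{\R^4}\big(e^{32\pi^2u^2}-1-\alpha u^2\big)dx
\]
is attained if $0<32\pi^2-\alpha<(32\pi^2)^2B_2/2$, where $B_2$ is the sharp $L^4$ Gagliardo--Nirenberg constant, and that extremals cease to exist beyond an undetermined threshold $\alpha^*$. We show that $\alpha^*=(32\pi^2)^2B_2/2$ and that there is no extremal at the threshold. The same holds in $H^m(\R^{2m})$ for every $m\ge2$, whereas both statements are known to fail for $m=1$. The result follows from a scale invariant Adams inequality with optimal constant. Its proof rests on an identity for critical points and on new bounds for Gagliardo--Nirenberg constants.
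\end{abstract}

\maketitle
{\small {\bf Keywords:} Adams inequality, extremal function, threshold, Gagliardo--Nirenberg inequality, Fourier rearrangement.}

\section{Introduction}

Let $m\ge1$ be an integer and let $\beta=(4\pi)^mm!$ be the sharp exponent of Moser \cite{Mo} and Adams \cite{A} for $H^m$ in dimension $2m$. For $\alpha<\beta$ set
\[
S(\alpha)=\sup_{\|\nabla^mu\|_2^2+\|u\|_2^2=1}\int_{\R^{2m}}\big(e^{\beta u^2}-1-\alpha u^2\big)dx,
\qquad
B_2=\sup_{u\ne0}\frac{\|u\|_4^4}{\|\nabla^mu\|_2^2\|u\|_2^2}.
\]

\noindent\textbf{Adams inequality on the whole space.} The finiteness of $S(\alpha)$ is due to Ruf \cite{R} for $m=1$, to Lam and Lu \cite{LL} for $m=2$, and to Fontana and Morpurgo \cite{FM} in general. By dilation it is equivalent to a subcritical inequality with a controlled constant; see \cite{CST,LLZ}.

\medskip
\noindent\textbf{Existence and nonexistence of extremals.} Maximizing sequences may concentrate, and, as Ishiwata \cite{I} observed, they may vanish. For $m=2$, Chen, Lu and Zhu \cite{CLZ} found a finite number $\alpha^*\ge\beta^2B_2/2$ such that $S(\alpha)$ is attained if $\beta-\alpha<\alpha^*$ and is not attained if $\beta-\alpha>\alpha^*$. Their argument gives neither the value of $\alpha^*$ nor the behavior at the threshold. They treated higher even dimensions in \cite{CLZ2}. For $m=1$ the problem was studied further by Chen, Jiang, Lu and Zhu \cite{CJLZ} and by Guo and Liu \cite{GL}. According to \cite{GL}, the planar threshold is strictly larger than $\beta^2B_2/2$, and an extremal exists at the threshold.

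\subsection{Main results and outline}
We show that the opposite happens for every higher order.

\begin{theorem}\label{main}
Let $m\ge2$ and $\alpha<\beta$. Then $S(\alpha)$ is attained if and only if
\[
\beta-\alpha<\frac{\beta^2B_2}{2}.
\]
In that case $S(\alpha)>\beta-\alpha$ and there is a radial extremal. Otherwise $S(\alpha)=\beta-\alpha$.
\end{theorem}

The new part is the nonexistence. It is a consequence of the following inequality.

\begin{theorem}\label{ineq}
Let $m\ge2$. If $u\in H^m(\R^{2m})$ and $0<\|\nabla^mu\|_2<1$, then
\[
\int_{\R^{2m}}\big(e^{\beta u^2}-1-\beta u^2\big)dx<\frac{\beta^2B_2}{2}\,
\frac{\|\nabla^mu\|_2^2\,\|u\|_2^2}{1-\|\nabla^mu\|_2^2}.
\]
The constant is optimal.
\end{theorem}

In $\R^4$ this gives $0.679\le\alpha^*/(32\pi^2)\le512/729<0.703$, where the upper bound is the estimate of $B_2$ from \cite{CLZ}.

Summing Gagliardo--Nirenberg inequalities does not prove Theorem \ref{ineq}, because their constants grow too fast. We argue instead by contradiction. A counterexample yields a critical point of the quotient of the two sides, with some energy $t=\|\nabla^mu\|_2^2\in(0,1)$. Small $t$ is excluded by accurate bounds for finitely many Gagliardo--Nirenberg constants. For larger $t$ we test the equation with the Green potential of the solution. The resulting identity contradicts one of two pointwise inequalities.

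The same identity reproves existence in a few lines, without blow-up analysis. This is in the spirit of Mancini and Martinazzi \cite{MM}, who deduced existence on the disk from the energy of concentrating critical points.

Section 2 contains the reduction and the identity. Existence is proved in Section 3 and nonexistence in Section 4. The estimates of the constants and the pointwise inequalities are proved in the Appendix. All numerical steps are evaluations of explicit expressions at finitely many listed points.

\section{Maximizers of scale invariant functionals}

\subsection{Reduction by dilation}
Let $\hat v(\xi)=\int ve^{-2\pi ix\cdot\xi}dx$ and $s=\pi^m|\xi|^{2m}/m!$. Then $P=\beta^{-1}(-\Delta)^m$ has symbol $s$, and $\int f(s)d\xi=\int_0^\infty f(s)ds$. Put
\[
h(v)=e^{v^2}-1-v^2,\qquad g(v)=\tfrac12h'(v)=v^3+vh(v),
\]
and for real $v\in H^m\setminus\{0\}$,
\[
E=\int s|\hat v|^2,\qquad M=\int v^2,\qquad H=\int h(v),\qquad R=H/M.
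\]
Dilations preserve $E$ and $R$ and change $M$ arbitrarily. Taking $v=\sqrt\beta\,u$ we obtain, as in \cite{CST,LLZ},
\begin{equation}\label{red}
S(\alpha)=\beta\sup_{0<E<1}(1-E)(R+a),\qquad a=1-\alpha/\beta>0,
\end{equation}
and one supremum is attained exactly when the other is. Define
\[
\gamma_k=\sup_{v\neq0}\frac{\int v^{2k}}{k!\,E^{k-1}M},\qquad \gamma=\gamma_2=\frac{\beta B_2}{2}.
\]
The condition in Theorem \ref{main} reads $a<\gamma$, and Theorem \ref{ineq} says that $(1-E)R<\gamma E$. We have
\begin{equation}\label{apriori}
(1-E)R\le C\quad(E<1),\qquad R\le\gamma E+CE^2\quad(E\le\tfrac12).
\end{equation}
The first bound is the Adams inequality. The second follows by comparing the power series of $R(v)$ and $R(v/\sqrt{2E})$.

Below, $\Theta$ is a $C^1$ function on $(0,1)\times(0,\infty)$ with $\Theta_E<0<\Theta_R$.

\begin{lemma}\label{compact}
Suppose that $v\mapsto\Theta(E,R)$ has a maximizing sequence with $\limsup E<1$ and $\liminf R>0$. Then it has a radial maximizer with $\hat v\ge0$.
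\end{lemma}

\begin{proof}
Replacing $\hat v$ by its symmetric decreasing rearrangement preserves $M$, does not increase $E$, and does not decrease $\int v^{2k}$ for integers $k$ \cite{LS}. We may thus take the sequence $v_i$ radial, with $\hat v_i\ge0$, $M(v_i)=1$ and $v_i\rightharpoonup v$. By radial compactness, $v_i\to v$ in $L^{2k}$ for each $k\ge2$. By \eqref{apriori}, $H(\theta v_i)$ is eventually bounded for some $\theta>1$, so the tails of the series for $H(v_i)$ are uniformly small. Hence $H(v)=\lim H(v_i)>0$. Since $E$ and $M$ are weakly lower semicontinuous, $v$ is a maximizer.
\end{proof}

\subsection{An identity for critical points}

\begin{lemma}\label{crit}
Let $v$ maximize $\Theta(E,R)$, and dilate it so that $M=-R\Theta_R/\Theta_E$. Then
\begin{equation}\label{EL}
(P+1)v=\frac MH\,g(v),\qquad \int vg(v)=H\Big(1+\frac EM\Big).
\end{equation}
The function $w=M^{-1/2}(P+1)^{-1}v$ satisfies $|w|\le1$, and for every $\lambda\in\R$,
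\begin{equation}\label{key}
\int\big(2\lambda wg(v)-vg(v)-\lambda^2h(v)\big)=H\Big(\frac{1-E-M}{M}-(\lambda-M^{-1/2})^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
The Euler--Lagrange equation is $\Theta_EPv+R\Theta_R(g(v)/H-v/M)=0$. This is the equation in \eqref{EL}. Testing it with $v$ gives the second formula there, and testing it with $w$ gives $\int wg(v)=HM^{-1/2}$. Together they yield \eqref{key}. Finally $\|\hat w\|_1\le\|(1+s)^{-1}\|_2=1$.
\end{proof}

\section{Existence of extremals}

\begin{proposition}\label{exist}
If $0<a<\gamma$, the supremum in \eqref{red} exceeds $a$ and is attained by a radial function.
\end{proposition}

\begin{proof}
Following \cite{I,CLZ}, choose $v$ with $\int v^4>2aEM$. The value at $\varepsilon v$ exceeds $a$ for small $\varepsilon$. So for small $\eta>0$ the supremum of $(1-E)^{1+\eta}(R+a)$ also exceeds $a$. By \eqref{apriori} and Lemma \ref{compact} it has a maximizer $v_\eta$ with $\hat v_\eta\ge0$. As $\eta\to0$, these form a maximizing sequence for \eqref{red} with $\liminf R>0$. By Lemma \ref{compact} it suffices to rule out $E(v_\eta)\to1$.

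Suppose that $E\to1$ along a sequence, and drop the index. Then $R\to\infty$. The normalization of Lemma \ref{crit} is $1-E=(1+\eta)(1+a/R)M$, so $M\to0$. For $\lambda=M^{-1/2}$ the right side of \eqref{key} is at least $aM$. The integrand on the left is
\[
2\lambda wv^3-v^4-(\lambda^2-2\lambda wv+v^2)h(v),
\]
and the bracket is nonnegative. With $U=M^{-1/2}v$ and $h(v)\ge v^4/2$ we get
\begin{equation}\label{ex1}
a\le\int\Big(2wU^3-\tfrac12(1-2MwU+M^2U^2)U^4\Big).
\end{equation}

By the Cauchy--Schwarz inequality and \eqref{EL},
\[
\|(P+1)U\|_1^2\le\frac M{H^2}\int vg(v)\int(e^{v^2}-1)=(E+M)\Big(1+\frac1R\Big)\to1.
\]
Hence $0\le\hat U\le(1+o(1))(1+s)^{-1}$. Both $\hat U$ and $(1+s)^{-1}$ have $L^2$ norm one. Therefore $\hat U\to(1+s)^{-1}$ in $L^2$, and by domination also in $L^{4/3}$.

Let $\hat G_\mu=(\mu+s)^{-1}$ and $G=G_1$. Then $U\to G$ and $w\to G*G$ in $L^4$. Fatou's lemma in \eqref{ex1} gives
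\[
a\le2\int G^3\,(G*G)-\tfrac12\int G^4.
\]
By scaling, $\int G_\mu^4=\mu^{-1}\int G^4$. Differentiating at $\mu=1$ shows that the right side is zero. This contradicts $a>0$.
\end{proof}

\section{Nonexistence of extremals}

From now on $m\ge2$. Put
\[
e_k=\Big(\frac k{k-1}\Big)^{k-1},\qquad \sigma_k=\frac{e_{2k}}{2k},\qquad T_k=\sup_{E+M=1}\int v^{2k}.
\]
Optimizing over dilations gives $\gamma_k=ke_kT_k/k!$. The sharp Hausdorff--Young inequality \cite{B} states that $\int v^{2k}\le\sigma_k^m\|\hat v\|_{2k/(2k-1)}^{2k}$. With H\"older's inequality it yields, for $w$ as in Lemma \ref{crit},
\begin{equation}\label{HY}
\gamma_k\le\frac{k^k}{k!}\,\sigma_k^m,\qquad \int w^{2k}\le\sigma_k^m\Big(\frac{k-1}{k+1}\Big)^{k-1}.
\end{equation}
The next three lemmas are proved in the Appendix.

\begin{lemma}\label{GN}
Let $\gamma_0=0.679$ if $m=2$, and $\gamma_0=2^{m-1}(m-1)!\,m!/(2m-1)!$ if $m\ge3$. Let
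\[
c_k=\frac{1.003}{m\Gamma(2m)}\Big(\frac{\Gamma(1+m/k)\Gamma(2m)}{\Gamma(2m-m/k)}\Big)^k.
\]
\begin{enumerate}
\item[(i)] We have $\gamma\ge\gamma_0$.
\item[(ii)] For $k\ge7$ we have $T_k\le c_k(k/e)^k$, and $c_k$ decreases in $k$. For $k\ge8$ and $m\ge4$, the ratio $c_k/\gamma_0$ decreases in $m$.
\item[(iii)] If $m=2$, then $\gamma_3,\dots,\gamma_9$ are at most
\[
0.651,\quad0.665,\quad0.712,\quad0.762,\quad0.817,\quad0.875,\quad0.933.
\]
\end{enumerate}
\end{lemma}

We shall use the following values of these bounds.
\begin{itemize}
\item For $m=2$: $c_{11}\le0.407$.
\item For $m=3$: $\gamma_0=0.4$, $\gamma_7\le0.466$ and $c_8\le0.164$. By \eqref{HY}, $\gamma_3,\dots,\gamma_6$ are at most $0.321$, $0.345$, $0.448$, $0.663$.
\item For $m\ge4$: $c_8\le0.23\gamma_0$, $c_{12}\le0.163\gamma_0$ and $c_{16}\le0.135\gamma_0$.
\end{itemize}

\begin{lemma}\label{P1}
Let $A_1(w)=4.25w^8+17w^{30}+74w^{80}$. For $v\ge0$ and $0\le w\le1$,
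\[
\tfrac92wg(v)-vg(v)-4.7h(v)\le0.4v^2+\frac{v^{14}}{4000}+A_1(w).
\]
\end{lemma}

\begin{lemma}\label{P2}
Let $\lambda^2\ge7$, $b(v)=(ev^2/\lambda^2)^{\lambda^2}$ and
\[
Q=2\lambda wg(v)-vg(v)-(\lambda^2-\tfrac12)h(v)-0.55\,b(v).
\]
Let $A_2(w)=34w^{10}+830w^{80}$. For $v\ge0$ and $0\le w\le1$,
\[
Q\le0.65v^2+\lambda^{-2}A_2(w)\qquad\text{and}\qquad Q\le\lambda^{-2}(13.5w^4+769w^{14}).
\]
\end{lemma}

We apply these two lemmas to $|v|$ and $|w|$. By \eqref{HY}, $\int A_i(w)\le C_i$, where
\[
(C_1,C_2)=(0.126,\,0.583)\ \text{ if }m=2,\qquad (C_1,C_2)=(0.032,\,0.1201)\ \text{ if }m\ge3.
\]

\begin{proposition}\label{none}
There is no solution of \eqref{EL} with $E=t\in(0,1)$, $M=t(1-t)$ and $H=Ft^2$, where $F\ge\gamma$.
\end{proposition}

\begin{proof}
Suppose that $v$ is such a solution. Write $\int v^{2k}=k!\,\mu_kt^k(1-t)$, so that $0\le\mu_k\le\gamma_k$. Since $vg(v)=\sum_{k\ge2}kv^{2k}/k!$, the value of $H$ and \eqref{EL} give
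\begin{equation}\label{mom}
\sum_{k\ge2}(\mu_k-F)t^k=0,\qquad\sum_{k\ge2}k(\mu_k-F)t^k=0.
\end{equation}
For any $\lambda$ and $\delta$, identity \eqref{key} becomes
\begin{equation}\label{key2}
\int\big(2\lambda wg-vg-(\lambda^2-\delta)h\big)=FM+Ft^2(\delta-\vartheta),\qquad\vartheta=(\lambda-M^{-1/2})^2.
\end{equation}
Steps 1--4 treat $m=2,3$, and Step 5 treats $m\ge4$.

\medskip
\emph{Step 1: $t\le0.57$ if $m=2$, and $t\le0.6$ if $m=3$.}
By \eqref{mom}, $\sum(K-k)(\mu_k/F-1)t^{k-3}=0$ for every $K$. We use $\mu_2\le F$, then $\mu_k/F\le\gamma_k/\gamma_0$ for $3\le k<K$, and $\mu_k\ge0$ for $k>K$. This gives
\[
0\le\sum_{k=3}^{K-1}(K-k)(\gamma_k-\gamma_0)t^{k-3}+\frac{\gamma_0t^{K-2}}{(1-t)^2}.
\]
For $m=2$ and $K=10$ the right side is at most
\[
-0.196-0.084t+0.165t^2+0.332t^3+0.414t^4+0.392t^5+0.254t^6+\frac{0.679t^8}{(1-t)^2}.
\]
This function is convex, negative at $0$, and less than $-0.01$ at $0.57$, a contradiction. For $m=3$ and $K=7$ the bound is
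\[
-0.316-0.165t+0.096t^2+0.263t^3+\frac{0.4t^5}{(1-t)^2},
\]
which is negative on $[0,0.6]$ for the same reason.

\medskip
\emph{Step 2: $0.57\le t\le0.8$ if $m=2$, and $0.6\le t\le0.82$ if $m=3$.}
Take $\lambda=9/4$ and $\delta=0.3625$, so that $\lambda^2-\delta=4.7$. We have $\vartheta\le0.053$ on $[0.57,0.6]$, $\vartheta\le1/16$ on $[0.6,0.8]$, and $\vartheta\le1/8$ on $[0.8,0.82]$. Lemma \ref{P1} and \eqref{key2} give
\[
(\gamma_0-0.4)M+\gamma_0t^2(0.3625-\vartheta)-1.26\,\gamma_7t^7(1-t)\le C_1.
\]

Let $m=2$. On $[0.57,0.8]$ we have $t^7(1-t)\le0.00841+0.146(t-0.57)$. So on each of $[0.57,0.6]$ and $[0.6,0.8]$ the left side is bounded below by a concave quadratic. The four endpoint values exceed $0.127>C_1$.

Let $m=3$. Since $t^5(1-t)\le0.067$, the left side is at least $0.02M+0.08t^2>0.033$ on $[0.6,0.8]$. It is at least $0.055t^2>0.035$ on $[0.8,0.82]$. Both bounds exceed $C_1$.

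\medskip
\emph{Step 3: $0.8\le t\le0.89$ if $m=2$, and $0.82\le t\le0.84$ if $m=3$.}
We use the first bound of Lemma \ref{P2} with an integer $\lambda^2=j$. If $\vartheta\le\vartheta_0<\frac12$ and $0.55(e/j)^jj!\,\gamma_j\le d$, then \eqref{key2} gives
\[
\Lambda(t):=(\gamma_0-0.65)M+\gamma_0t^2(\tfrac12-\vartheta_0)-d\,t^j(1-t)\le C_2/j.
\]
We make the following choices.
\[
\begin{array}{c|c|c|c|c|c|c|c}
m&[t_1,t_2]&j&\vartheta_0&d&\Lambda(t_1)>&\Lambda'(t_1)>&C_2/j<\\\hline
2&[0.80,0.84]&7&0.0213&3.02&0.085&0&0.084\\
2&[0.84,0.89]&9&0.075&3.90&0.077&-0.12&0.065\\
3&[0.82,0.84]&7&0.007&1.73&0.018&0&0.0172
\end{array}
\]
In each row $\Lambda$ is convex on $[t_1,t_2]$, so it lies above its tangent at $t_1$. Hence $\Lambda>C_2/j$, a contradiction.

\medskip
\emph{Step 4: $t\ge0.89$ if $m=2$, and $t\ge0.84$ if $m=3$.}
Take $\lambda^2=j=\lceil1/M\rceil$. Then $\vartheta\le M/4$. Moreover
\[
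(E+M)^j=(1-(1-t)^2)^j\le e^{-(1-t)/t}\le t,
\]
so $\int b(v)\le c_jt$ by Lemma \ref{GN}(ii). Lemma \ref{P2} gives
\[
(\gamma_0-0.65-C_2)M+\gamma_0t^2\big(\tfrac12-\tfrac M4\big)-0.55\,c_jt\le0.
\]
For $m=2$ we have $j\ge11$ and replace $c_j$ by $0.407$. For $m=3$ we have $j\ge8$ and replace $c_j$ by $0.164$. The resulting expression increases in $t$. At the left endpoint it exceeds $0.002$ and $0.005$ respectively, a contradiction.

\medskip
\emph{Step 5: $m\ge4$.}
We claim that
\[
\gamma_k\le\gamma_0\Big(0.86+\frac{k-2}{150}\Big)\qquad(k\ge3).
\]
For $k\le7$ and $m=4$ this follows from \eqref{HY}. It persists for larger $m$, because $\sigma_k<\frac12$ while $\gamma_0$ is multiplied by $\frac{m+1}{2m+1}$ when $m$ increases by one. For $k\ge8$, Lemma \ref{GN}(ii) and Stirling's formula give $\gamma_k\le1.09c_k\sqrt k$. We then use $c_8$ for $k\le11$ and $c_{12}$ for $12\le k\le15$. For $k\ge16$ we use $c_{16}$ and $0.15\sqrt k\le0.86+(k-2)/150$.

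If $t\le0.95$, the claim and \eqref{mom} give the contradiction
\[
F\le\gamma\Big(1-0.14t+\frac{t}{150(1-t)}\Big)<\gamma.
\]

If $t\ge0.95$, take $j$ as in Step 4 and use the second bound of Lemma \ref{P2}. Since $M(w)\le1$ and $E(w)\le\frac14$, we have $\int w^4\le\gamma/2$. By \eqref{HY}, $769\int w^{14}\le0.74\gamma_0$. Hence
\[
t^2\big(\tfrac12-\tfrac M4\big)\le6.5M+0.55\cdot0.135.
\]
As $M\le0.0475$, the left side exceeds $0.44$ and the right side is below $0.39$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}]
Optimality follows by testing with $\varepsilon u$ and letting $\varepsilon\to0$. Put $J_\eta=(1-E)^{1+\eta}R/E$, so that $\sup J_0\ge\gamma$. For $J_\eta$ the normalization in Lemma \ref{crit} is
\[
M=\frac{E(1-E)}{1+\eta E}.
\]
A maximizer of $J_0$ would therefore contradict Proposition \ref{none}, with $F=\sup J_0$. So $J_0$ has no maximizer, and it remains to exclude $\sup J_0>\gamma$.

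In that case $\sup J_\eta>\gamma$ for small $\eta>0$. By \eqref{apriori} and Lemma \ref{compact}, $J_\eta$ has a maximizer $v_\eta$. As $\eta\to0$ these form a maximizing sequence for $J_0$. By \eqref{apriori}, $E$ and $R$ stay away from zero along it. Since $J_0$ has no maximizer, Lemma \ref{compact} forces $E\to1$. After normalization we have $M\to0$, $E+M\le1$ and $\liminf H\ge\gamma$.

Now apply \eqref{key} and Lemma \ref{P2} with $\lambda^2=j=\lceil1/M\rceil$. We obtain
\[
H\big(\tfrac12-\tfrac M4\big)\le(0.65+C_2)M+0.55\,c_j.
\]
For every $m\ge2$ we have $c_j\le0.6\gamma$ when $j\ge16$. In the limit $\gamma/2\le0.33\gamma$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $a<\gamma$ is Proposition \ref{exist}. If $a\ge\gamma$, Theorem \ref{ineq} gives
\[
(1-E)(R+a)<\gamma E+a(1-E)\le a
\]
for every admissible $v$. The value at $\varepsilon v$ tends to $a$ as $\varepsilon\to0$. By \eqref{red}, $S(\alpha)=\beta-\alpha$, and it is not attained.
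\end{proof}

\section{Appendix}

\subsection{Estimates for Gagliardo--Nirenberg constants}

\begin{proof}[Proof of Lemma \ref{GN}(i)]
For $m\ge3$, $\gamma_0$ is the value of $\int v^4/(2EM)$ at a Gaussian. For $m=2$ take $v=e^{-|x|^2}+0.4e^{-2.5|x|^2}$, and use
\[
\int e^{-p|x|^2}=\frac{\pi^2}{p^2},\qquad\int\Delta e^{-p|x|^2}\,\Delta e^{-q|x|^2}=\frac{96\pi^2p^2q^2}{(p+q)^4}.
\]
The quotient equals $0.6794\ldots$
\end{proof}

\begin{proof}[Proof of Lemma \ref{GN}(ii)]
By Fourier rearrangement and approximation we may assume that $\hat v$ is bounded, compactly supported and symmetric decreasing. Let $f=v^{2k-1}$. Then $\hat f=\hat v*\dots*\hat v$ is symmetric decreasing too. So $\hat f^2$ is a superposition of indicators of sets $\{s<L\}$, and
\[
\int\frac{\hat f^2}{1+s}\le\sup_{L>0}\frac{\log(1+L)}{kL^{1/k}}\int s^{1/k-1}\hat f^2.
\]
In our normalization, Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{L} reads
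\[
\int s^{1/k-1}|\hat f|^2\le k\,(c_k/1.003)^{1/k}\|f\|_{2k/(2k-1)}^2.
\]
Since $(\int v^{2k})^2\le(E+M)\int\hat f^2/(1+s)$, we get
\[
T_k\le\frac{c_k}{1.003}\,\sup_{z>0}\frac{z^k}{e^z-1}.
\]
The supremum is attained at some $z\ge k-1$. Hence it is at most $(k/e)^k/(1-e^{1-k})$, which gives the bound for $k\ge7$.

The function $\log\frac{\Gamma(1+z)\Gamma(2m)}{\Gamma(2m-z)}$ is convex on $[0,m-\frac12]$ and vanishes at $0$. Thus $c_k$ decreases in $k$.

Finally let $\psi=\Gamma'/\Gamma$ and $z=2m-m/k$. Since $\psi$ is concave, $\psi-\log$ is increasing, and $z\psi'(z)\le1+1/z$, we have
\[
\partial_m\log c_k\le\psi\big(1+\tfrac mk\big)-\psi(2m)+z\psi'(z)-\tfrac1m\le1+\log\big(\tfrac1{2m}+\tfrac1{2k}\big).
\]
For $k\ge8$ and $m\ge4$, passing from $m$ to $m+1$ therefore multiplies $c_k$ by at most $e(\frac1{2m}+\frac1{16})<\frac{m+1}{2m+1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{GN}(iii)]
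Let $\hat G=(1+s)^{-1}$ and $y=\pi^2|x|^4/2$. By duality, $T_k^{1/k}$ is the supremum of $\int f\,(G*f)$ over $\|f\|_{2k/(2k-1)}=1$. For $\kappa>0$ we split
\[
|G|\le\kappa y^{-1/k}+(|G|-\kappa y^{-1/k})_+.
\]
Apply the sharp Hardy--Littlewood--Sobolev inequality \cite{L} to the first kernel. To the second apply the sharp Young inequality \cite{B}, which is used in \cite{CLZ} for the whole kernel. The result is
\begin{equation}\label{split}
T_k^{1/k}\le\frac{3^{1-1/k}k^2}{(3k-2)(k-1)}\,\kappa+\Big(\frac{e_{2k}}{2e_k}\Big)^{2/k}I^{1/k},
\end{equation}
where $I=\int_0^\infty(|G|-\kappa y^{-1/k})_+^kdy$. We bound $I$ by a finite sum.

\medskip
\emph{The Green function.} Put $\rho=\sqrt y$, $r=\sqrt{8\rho}$ and $\tau=-\log y$. In terms of Bessel and Kelvin functions \cite[Ch.~9]{AS},
\[
G=\frac8r\int_0^\infty\frac{J_1(r\zeta)\zeta^2}{1+\zeta^4}d\zeta=\frac8r\,\frac{d}{dr}\operatorname{kei}r.
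\]
Let $\ell=2-4\gamma_E-\log(4y)$, where $\gamma_E$ is Euler's constant, and let $\nu_i=\sum_{l\le i}1/l$. The series of $\operatorname{kei}$ gives
\begin{align*}
G&=\sum_{l\ge0}(-1)^l\Big(\frac{(2\rho)^{2l}(\ell+2\nu_{2l}+2\nu_{2l+1}-2)}{(2l)!\,(2l+1)!}+\frac{\pi(2\rho)^{2l+1}}{(2l+1)!\,(2l+2)!}\Big)\\
&=\ell+\pi\rho-\tfrac13\rho^2(\ell+\tfrac{14}3)-\tfrac\pi{18}\rho^3+\tfrac1{180}\rho^4(\ell+\tfrac{101}{15})+\cdots.
\end{align*}
The formula $K_1(z)=\sqrt{2/z}\,e^{-z}\int_0^\infty e^{-\zeta}\zeta^{1/2}(1+\frac\zeta{2z})^{1/2}d\zeta$ and Jensen's inequality give
\[
|G|\le\frac8r|K_1(re^{i\pi/4})|\le\frac8r\sqrt{\frac\pi{2r}}\,e^{-r/\sqrt2}\Big(1+\frac3{4r}\Big)^{1/2}.
\]
Hence $|G|\le\tilde G:=2.4\rho^{-3/4}e^{-2\sqrt\rho}$ for $\rho\ge2^{-1/4}$. The function $\tilde G$ is log-concave in $\tau$.

\medskip
\emph{For $\rho\le2^{-1/4}$, $G$ is positive and log-concave in $\tau$.} Let primes denote $\tau$-derivatives. In this range the series gives
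\[
G''=\tfrac\pi4\rho-\tfrac13\rho^2(\ell+\tfrac83)-\tfrac\pi8\rho^3+\theta\rho^3,\qquad0\le\theta\le0.09.
\]
Since $0<\frac13\rho(\ell+\frac83)<0.4$, we have $0<G''\le\pi\rho/4$. Bounding $\log\rho$ by its tangent at $0.7$, we also have
\[
G''\le0.786\rho-1.228\rho^2+0.653\rho^3<0.19.
\]
At $\rho=2^{-2},2^{-3/2},2^{-1},2^{-1/2}$ the values, to four decimals, are
\[
G=1.7406,\ 1.2775,\ 0.8792,\ 0.5551,\qquad G'=0.7099,\ 0.6238,\ 0.5229,\ 0.4109.
\]
It follows that $G'>0.34$ and $G>0$ at $\rho=2^{-1/4}$. So $G$ and $G'$ are positive and decrease in $\rho$. On each of the four intervals between these five points, $0.19\max G\le\min G'^2$. For $\rho\le\frac14$ we have $GG''\le\frac\pi4\rho(\ell+\pi\rho)<0.37<G'^2$. Thus $GG''\le G'^2$ throughout.

\medskip
\emph{The finite sum.} At a node $\tau_i$ with $D_i=G(\tau_i)-\kappa e^{\tau_i/k}>0$, put $s_i=(kG'(\tau_i)-G(\tau_i))/D_i$. Log-concavity and the weighted arithmetic-geometric mean inequality give, for $\rho\le2^{-1/4}$,
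\begin{equation}\label{tangent}
(G-\kappa e^{\tau/k})_+^ke^{-\tau}\le D_i^ke^{-\tau_i}e^{s_i(\tau-\tau_i)}.
\end{equation}
Take the nodes $\tau_i=i\Delta$, $i_0\le i\le i_1$, from the table below. For $k\ge4$ the region $\rho\ge2^{-1/4}$ contributes nothing to $I$, because $\tilde G\le\kappa y^{-1/k}$ there. For $k=3$ that region is covered by the node $\tau_0=0$, at which we use $\tilde G$ in place of $G$.

Integrate \eqref{tangent} over $|\tau-\tau_i|\le\Delta/2$, with the first and last intervals extended to half-lines. We get
\[
I\le\sum_{i_0<i<i_1}D_i^ke^{-\tau_i}\frac{2\sinh(s_i\Delta/2)}{s_i}+\sum_{i\in\{i_0,i_1\}}D_i^ke^{-\tau_i}\frac{e^{|s_i|\Delta/2}}{|s_i|}.
\]
The sums are as follows.
\[
\begin{array}{c|ccccccc}
k&3&4&5&6&7&8&9\\\hline
\kappa&0.17&0.41&0.65&0.95&1.25&1.6&1.95\\
e^\Delta&2&2&4&4&4&4&4\\
i_0,i_1&0,14&2,14&2,8&3,9&4,10&4,10&5,11\\
I\le&0.727&0.583&0.707&0.677&0.784&0.632&0.542
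\end{array}
\]
Now \eqref{split} and $\gamma_k=ke_kT_k/k!$ give the stated bounds.
\end{proof}

\subsection{The pointwise inequalities}
Throughout this subsection $z=v^2$. The weighted arithmetic-geometric mean inequality gives, for $c,\mu>0$ and $w,v\ge0$,
\begin{equation}\label{AG}
2wv^3-cv^4-\mu v^2\le\min\Big\{\frac{0.191w^8}{c^5\mu^2},\ \frac{0.129w^{10}}{c^6\mu^3}\Big\}.
\end{equation}

\begin{lemma}\label{chord}
Let $\varphi$ be convex on $[w_1,w_2]\subset(0,\infty)$, let $\Delta=\log(w_2/w_1)$, and let $a_q\ge0$. If
\[
\varphi(w_i)\le\sum_qa_qe^{-q^2\Delta^2/8}w_i^q\qquad(i=1,2),
\]
then $\varphi(w)\le\sum_qa_qw^q$ on $[w_1,w_2]$.
\end{lemma}

\begin{proof}
Write $w=\theta w_1+(1-\theta)w_2$. Hoeffding's lemma gives
\[
\theta w_1^q+(1-\theta)w_2^q\le e^{q^2\Delta^2/8}(w_1^\theta w_2^{1-\theta})^q\le e^{q^2\Delta^2/8}w^q.
\]
The claim follows from the convexity of $\varphi$.
\end{proof}

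\begin{proof}[Proof of Lemma \ref{P1}]
We must show that $\frac92wg-N\le A_1(w)$, where
\[
N=(z+4.7)(e^z-1)-4.3z+z^7/4000.
\]
For $z\le0.2$ we have $g\le1.1071v^3$ and $N\ge0.4v^2+3.35v^4$. So \eqref{AG} gives the bound $4.2w^8$.

For $z\ge0.2$ consider
\[
W(z)=\frac{2}{9g'(v)}\frac{dN}{dv}=\frac{4\sqrt z\,p}{9q},
\]
where $q=1+2z-e^{-z}$, $p=z+5.7-5.3e^{-z}+p_1$ and $p_1=0.00175z^6e^{-z}\le0.203$. We claim that $W$ increases, that is, $zp'/p\ge zq'/q-\frac12$.

Since $q$ is concave and $q(0)=0$, we have $zq'/q\le1$. Moreover
\[
2zp'-p=z-5.7+5.3(2z+1)e^{-z}+(11-2z)p_1.
\]
This is positive for $z\ge6$. It is also positive on $[0.2,1.1]$, where the part without $p_1$ is concave and positive at both ends.

On $[1.1,6]$ we have $zq'/q\le0.925$. Indeed, this is equivalent to $0.15z+(z+0.925)e^{-z}\le0.925$, which holds at both ends and has a convex left side. On the same interval,
\[
zp'-0.425p\ge0.575z+5.3(z+0.425)e^{-z}-2.51>0,
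\]
because the first two terms have minimum $2.62\ldots$, near $z=3.18$. This proves the claim.

The function $\varphi(w)=\sup_{z\ge0.2}(\frac92wg-N)$ is convex. For $w\le W(0.2)$ the supremum is attained at $z=0.2$, a case already treated. For $w=W(z)$ it is attained at $z$, so that $\varphi(W(z))=2z(e^z-1)p/q-N$. The rounded values are
{\small\[
\begin{array}{ccc|ccc|ccc}
z&W&\varphi(W)&z&W&\varphi(W)&z&W&\varphi(W)\\\hline
0.2&0.5337&0.0129&1.2&0.8335&1.003&4&0.9634&11.51\\
0.3&0.5875&0.0473&1.5&0.8679&1.513&4.5&0.9724&17.36\\
0.4&0.6338&0.0989&2&0.9042&2.524&5&0.9807&26.79\\
0.5&0.6733&0.1665&2.5&0.9262&3.778&5.5&0.9885&42.09\\
0.6&0.7071&0.2490&3&0.9414&5.437&6&0.9958&67.20\\
0.8&0.7613&0.4547&3.5&0.9533&7.829&6.5&1.0030&109.1\\
1&0.8022&0.7084&&&&&&
\end{array}
\]}
Each pair of consecutive nodes satisfies the hypothesis of Lemma \ref{chord} for the polynomial $A_1$. Hence $\varphi\le A_1$ on $[W(0.2),1]$.
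\end{proof}

\begin{proof}[Proof of Lemma \ref{P2}]
Let $c(w)$ be the concave piecewise linear function with nodes
\[
(w,c)=(0,0.5),\ (0.7,0.5),\ (0.9,0.41),\ (0.94,0.35),\ (1,0.13).
\]
We first prove that
\begin{equation}\label{quartic}
Q\le2\lambda wv^3-c(w)\lambda^2v^4.
\end{equation}
Put $\chi(z)=z^2/(e^z-1-z)$ and
\[
\Pi=\lambda^2-2\lambda wv+z-\tfrac12-(c\lambda^2-1)\chi.
\]
Then \eqref{quartic} says that $\Pi+0.55b/h\ge0$. It suffices to check this at the last four nodes.

The function $\chi$ is convex. Indeed,
\[
(e^z-1-z)^3\chi''=\sum_{i\ge6}(i-1)\big(2^{i-2}(i-8)+i^2-i+4\big)\frac{z^i}{i!},
\]
and all coefficients are positive. Hence $\chi$ decreases from $2$ to $0$, and $\chi\ge2-2z/3$.

\medskip
\emph{The node $w=0.7$.} Here $\Pi=(1-\chi/2)\lambda^2-1.4\lambda v+z-\frac12+\chi$. The power series of $h$ gives $z/(1-\chi/2)\le z+3/(1+z/4)$. So the discriminant in $\lambda$ is nonpositive provided that
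\[
0.51z+\chi\ge0.5+\frac{1.47}{1+z/4}.
\]
This is clear for $z\ge4$. For $z\le4$ it follows from $\chi\ge2-2z/3$.

\medskip
\emph{The other nodes, when $\lambda\le v+\frac34$.} Then $z\ge3.59$. Put $d=\lambda-v\le\frac34$. Expanding the logarithm, we find
\[
-\log(be^{-z})=v^2-\lambda^2-2\lambda^2\log\frac v\lambda\le2d^2+\frac{2d_+^3}{3v}\le2.27d^2.
\]
Also $d^2+0.55e^{-2.27d^2}\ge0.538$ for all $d$. It is therefore enough to show that
\begin{equation}\label{top}
(c\lambda^2-1)\chi\le0.038+2(1-w)\lambda v.
\end{equation}
This holds at $\lambda=0$, so by convexity we need only consider $\lambda=v+\frac34$. There $\lambda^2\le\frac43z+\frac94$ and $\lambda v\ge5$.

For $w=1$ the left side of \eqref{top} is at most
\[
0.174(z-4)_+\chi\le0.192(z-4)_+z^2e^{-z}<0.036.
\]
For $w=0.9$ and $w=0.94$, the function $(c(\frac43z+\frac94)-1)\chi$ decreases on $z\ge3.59$, because $-\chi'/\chi\ge1-2/z$. It is thus at most $0.77$ and $0.6$ respectively, and \eqref{top} follows.

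\medskip
\emph{The other nodes, when $\lambda\ge v+\frac34$.} We show that $\Pi\ge0$. Since $\Pi$ is convex in $\lambda$, it suffices that $\Pi\ge0$ and $\partial_\lambda\Pi\ge0$ at $\lambda=\max\{\sqrt7,v+\frac34\}$.

If this maximum is $v+\frac34$, then $\Pi>0$ by \eqref{top}. The bounds just proved give $c\lambda^2\chi\le1.2$, so $\frac12\partial_\lambda\Pi\ge\frac34-c\lambda\chi>0$.

If the maximum is $\sqrt7$, then $v<1.9$. For $w=1$ both conditions are immediate. For $w=0.9$ and $w=0.94$ we use the convexity of $\chi$. On $[0,1]$, $[1,2]$, $[2,3]$, $[3,4]$ it is bounded above by
\[
2-0.607z,\quad1.874-0.481z,\quad1.616-0.352z,\quad1.271-0.237z.
\]
After each of these substitutions, $\Pi$ and $\partial_\lambda\Pi$ become quadratics in $v$ with positive leading coefficient and negative discriminant. The closest case is $\Pi\ge1.899v^2-4.763v+2.995$, for $w=0.9$ on $[1,2]$. This proves \eqref{quartic}.

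\medskip
With $U=\lambda v$, \eqref{quartic} reads $\lambda^2Q\le2wU^3-c(w)U^4$. The right side is at most $27w^4/(16c^3)$. By concavity $c(w)\ge0.13w^{-10/3}$ on $[0.7,1]$, and the second bound of the lemma follows.

For the first bound we need $\varphi\le A_2$, where
\[
\varphi(w)=\sup_{U\ge0}\big(2wU^3-c(w)U^4-0.65U^2\big).
\]
For $w\le0.7$ this follows from \eqref{AG}. On $[0.7,1]$ the function $\varphi$ is convex and equals $\frac12U^2(wU-0.65)$ with $U=(3w+\sqrt{9w^2-5.2c})/(4c)$. We find
{\small\[
\begin{array}{c|ccccccc}
w&0.7&0.75&0.8&0.85&0.9&0.92&0.94\\
\varphi\le&0.83&1.77&3.31&5.75&9.55&14.1&20.8\\\hline
w&0.95&0.96&0.97&0.98&0.99&1&\\
\varphi\le&32.0&50.9&85.1&153&300&684&
\end{array}
\]}
Each pair of consecutive nodes satisfies the hypothesis of Lemma \ref{chord} for $A_2$. This completes the proof.
\end{proof}

\end{document}
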